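# Exponential Query Complexity of Testing Monotone and Nonexpansive Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many iterative methods converge because some map $F:\mathbb R^n\to\mathbb R^n$ is monotone or nonexpansive. When $F$ is a black box, this assumption has to be checked from evaluations. Jha and Raskhodnikova (2013) introduced Lipschitz testing, and polynomial-query testers are now known for real-valued functions on high-dimensional grids. We determine the query complexity for maps between Euclidean spaces, up to the constant in the exponent. Under the Gaussian measure and at a small inverse-polynomial accuracy, testing either property takes $2^{\Theta(n)}$ queries. The lower bound holds for adaptive algorithms with two-sided error and for inputs promised to be 2-Lipschitz. At constant accuracy, $2^{n^{\Omega(1)}}$ queries are still necessary. The upper bound is $2^{O(n)}\varepsilon^{-O(1)}$ at every accuracy $\varepsilon\le1$. It is attained by testing estimated Jacobians for positive semi-definiteness, and it rests on a local-to-global inequality proved by optimal transport.

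*MSC subject classifications:* Primary 68Q17; secondary 47H05, 49Q22.

*Keywords and phrases:* Lipschitz maps, monotone operators, optimal transport, property testing, query complexity.

## 1. Introduction

Monotone and nonexpansive maps appear throughout convex optimization, game theory, imaging and machine learning. The books [3] and [9] describe the many algorithms that rely on them. A map $F:\mathbb R^n\to\mathbb R^n$ is *monotone* if

$$\langle F(x)-F(y),x-y\rangle\ge0\quad\text{for all }x,y,\tag{1.1}$$

and *nonexpansive* if

$$|F(x)-F(y)|\le|x-y|\quad\text{for all }x,y,\tag{1.2}$$

where $|\cdot|$ is the Euclidean norm.

In applications $F$ may be a trained network or a simulator, so that neither inequality can be verified symbolically. For smooth $F$ they are equivalent, respectively, to

$$DF(x)+DF(x)^{\top}\succeq0\qquad\text{and}\qquad I-DF(x)^{\top}DF(x)\succeq0\tag{1.3}$$

at every $x$. A natural remedy is therefore to impose or check (1.3) at sampled points, as is done for learned denoisers in [18]. This raises two questions. How many points are needed before one can conclude that $F$ is close to a map with the property? Could a different use of the black box do better?

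Such questions belong to property testing. Jha and Raskhodnikova [12] formulated Lipschitz testing for maps between metric spaces. Their testers cover scalar functions on the hypercube, and they cover vector-valued functions when the domain is a line. For real-valued functions on hypergrids, polynomially many queries suffice, both in Hamming distance [2, 5] and in $L_p$ distance [4]. On continuous domains, Ferreira Pinto [10] tests coordinatewise monotonicity of scalar Lipschitz functions through a directed Poincaré inequality. To our knowledge, the case where domain and range are both high-dimensional Euclidean spaces has remained open. Querying a net costs $(n/\varepsilon)^{O(n)}$ evaluations, and we know of no earlier result that rules out a polynomial bound.

In this article we show that the answer is $2^{\Theta(n)}$ for both (1.1) and (1.2), whenever $2^{-n}\le\varepsilon\le n^{-17}$. Distance is measured in $L^2$ of the standard Gaussian measure. The lower bound allows the algorithm to query any points, adaptively, and to receive exact values. The hard maps satisfy (1.3) outside a set of measure $2^{-\Omega(n)}$, yet each differs from every map with the property on at least a third of the space.

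We also show that sampling Jacobians is optimal up to the constant in the exponent. It succeeds with $2^{O(n)}\varepsilon^{-O(1)}$ queries. In contrast with the net bound, the power of $\varepsilon$ does not grow with the dimension.

Several other lines of work are related. Chen et al. [6] proved lower bounds for testing convexity of sets in Gaussian space. These are polynomial for ordinary testers and $2^{\Omega(n^{1/4})}$ for non-adaptive *tolerant* testers. Our bound needs neither tolerance nor non-adaptivity. In fixed dimension, Müller's truncation theorem [17] gives a qualitative way to repair maps whose gradients nearly lie in a compact convex set. The sets on which equality holds in (1.2) were studied by Klartag [13] and Ciosmak [7], and our construction uses the corresponding sets for (1.1).

Our proofs borrow the small-range distributions of Zhandry [20], the first-moment argument for random codes, and the matching argument from monotonicity testing [11]. They also use McCann's displacement interpolation [14] and Minty's parametrization of monotone sets [16], in the form used for transport plans in [1, 15].

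Section 2 defines the model and the test. Section 3 states two general results, and Section 4 derives the query complexity for each type of map. Section 5 presents the geometric identity behind the lower bound. Section 6 is a summary, and the proofs are in Section 7.

## 2. The Jacobian test

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. We write $\|\cdot\|$ for the operator norm, $\operatorname{vol}$ for Lebesgue measure, and $B_R$ for the closed ball of radius $R$ about the origin. A map is *$\kappa$-strongly monotone* if the left side of (1.1) is at least $\kappa|x-y|^2$. The letters $c$ and $C$ stand for positive absolute constants that may change between occurrences.

Let $\mathcal P$ be either the class of monotone maps or the class of nonexpansive maps. Then $F\in\mathcal P$ exactly when $q(x-y,F(x)-F(y))\ge0$ for all $x,y$, where

$$q(u,w)=\langle u,w\rangle\qquad\text{or}\qquad q(u,w)=|u|^2-|w|^2,\tag{2.1}$$

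respectively.

**Definition 1.** An *$\varepsilon$-tester* for $\mathcal P$ is a randomized algorithm that may evaluate a 2-Lipschitz map $F:\mathbb R^n\to\mathbb R^n$ at points of its choice. With probability at least $2/3$ it accepts if $F\in\mathcal P$, and rejects if

$$\operatorname{dist}(F,\mathcal P):=\inf_{V\in\mathcal P}\|F-V\|_{L^2(\gamma)}\ge\varepsilon.$$

We write $Q_{\mathcal P}(n,\varepsilon)$ for the least worst-case number of queries of such an algorithm.

Some promise on $F$ is needed, because a tall spike on a tiny set can produce any $L^2$ distance.

For an $n\times n$ matrix $J$, define its *defect* by

$$\operatorname{def}(J)=\max\Big\{0,\,-\min_{|u|=1}q(u,Ju)\Big\}.\tag{2.2}$$

This is the operator-norm distance from the symmetric matrix of $u\mapsto q(u,Ju)$ to the positive semi-definite cone.

Given $\varepsilon\in(0,1]$ and large absolute constants $C_1,C_2$, put

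$$\delta=\frac{\varepsilon}{10\sqrt n},\quad R=C_1\sqrt{n+\log(1/\varepsilon)},\quad N=\lceil C_2^{\,n}\varepsilon^{-C_2}\rceil,\quad N'=\lceil10^5Nn^2/\delta^2\rceil.$$

The *Jacobian test* draws $N$ independent uniform points from $B_R$. At each such point $x$ it draws independent $g_1,\dots,g_{N'}\sim\gamma$ and computes

$$\widehat J(x)=\frac1{N'\delta}\sum_{l=1}^{N'}\big(F(x+\delta g_l)-F(x)\big)g_l^{\top}.\tag{2.3}$$

It rejects if and only if $\operatorname{def}(\widehat J(x))>\delta/2$ at one of the points. The test is non-adaptive and makes $N(N'+1)\le C^n\varepsilon^{-C}$ queries.

## 3. Theoretical Analysis

### 3.1. Indistinguishable vector fields

All our lower bounds come from the following result.

**Theorem 1.** *There are absolute constants $c,\kappa,C>0$ such that, for all large $n$, there exist $L\in[\kappa,Cn^8]$ and two random $L$-Lipschitz maps $W^{\rm yes},W^{\rm no}:\mathbb R^n\to\mathbb R^n$ with the following properties.*

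*(a) With probability $1-o(1)$, $W^{\rm yes}$ is $\kappa$-strongly monotone.*

*(b) With probability $1-o(1)$, every monotone $V$ satisfies $\gamma\{|W^{\rm no}-V|\ge c\sqrt n\}\ge1/3$.*

*(c) For every adaptive algorithm making at most $2^{cn}$ queries, the acceptance probabilities on $W^{\rm yes}$ and $W^{\rm no}$ differ by $o(1)$.*

*(d) With probability $1-o(1)$, every point outside a set of Gaussian measure at most $2^{-cn}$ has a neighborhood on which $W^{\rm no}$ agrees with an $L$-Lipschitz, $\kappa$-strongly monotone map.*

### 3.2. From local to global

By parts (b) and (d), a global violation can be caused by local violations of exponentially small measure. The next result shows that the loss is at most exponential. It applies to every quadratic form $q$ on $\mathbb R^n\times\mathbb R^n$ such that

$$q(0,w)\le0\quad\text{for all }w.\tag{3.1}$$

Both forms in (2.1) satisfy (3.1), and adding a multiple of $|u|^2$ preserves it.

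**Theorem 2.** *Let $q$ satisfy (3.1), let $F:\mathbb R^n\to\mathbb R^n$ be continuously differentiable, and suppose that $e(x)=\operatorname{def}(DF(x))$ is $\Lambda$-Lipschitz for some $\Lambda>0$. For all $R,\delta>0$ there is a compact set $S\subseteq B_R$ such that*

$$q(x-y,F(x)-F(y))\ge-\delta|x-y|^2\quad\text{for all }x,y\in S$$

*and*

$$\operatorname{vol}(B_R\setminus S)\le\frac{C^n\log(2+R\Lambda/\delta)}{\delta}\int_{B_R}e(x)\,dx.$$

*The constant $C$ is absolute.*

## 4. Query Complexity for the Two Types of Maps

### 4.1. Passing between the two types

The following classical facts connect (1.1) and (1.2).

**Lemma 1.** *(a) If $W$ is $L$-Lipschitz and $\kappa$-strongly monotone on a set, then $x\mapsto x-(\kappa/L^2)W(x)$ is nonexpansive on that set.*

*(b) If $\Phi$ is nonexpansive and $t>0$, then $x\mapsto(x-\Phi(x))/t$ is monotone and $(2/t)$-Lipschitz.*

### 4.2. Matching bounds

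**Theorem 3.** *Let $\mathcal P$ be the class of monotone maps or the class of nonexpansive maps.*

*(a) For all $n\ge1$ and $\varepsilon\in(0,1]$, the Jacobian test is an $\varepsilon$-tester. Hence $Q_{\mathcal P}(n,\varepsilon)\le C^n\varepsilon^{-C}$.*

*(b) For large $n$ and all $\varepsilon\le n^{-17}$, we have $Q_{\mathcal P}(n,\varepsilon)\ge2^{cn}$.*

*(c) For large $n$, we have $Q_{\mathcal P}(n,1)\ge2^{cn^{1/35}}$.*

*(d) For large $n$ there is a 2-Lipschitz $F$ that satisfies the relevant condition in (1.3) outside a set of Gaussian measure $2^{-cn}$, although $\gamma\{|F-V|\ge n^{-16}\}\ge1/3$ for every $V\in\mathcal P$.*

Parts (a) and (b) give the result announced in the introduction.

**Corollary 1.** *For both classes, $Q_{\mathcal P}(n,\varepsilon)=2^{\Theta(n)}$ uniformly over $2^{-n}\le\varepsilon\le n^{-17}$.*

## 5. Twisted lines

Identify $\mathbb C^\nu$ with $\mathbb R^{2\nu}$ and use the real inner product. For $(t,z)\in\mathbb R\times\mathbb C^\nu$ put

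$$\lambda=\frac{z}{1+\mathrm it},\qquad w(t,z)=\big(t|\lambda|^2,\ (1-\mathrm it)\lambda\big).$$

**Lemma 2.** *For any two points,*

$$\big\langle w(t,z)-w(t',z'),\,(t,z)-(t',z')\big\rangle=(1-tt')\,|\lambda-\lambda'|^2.$$

Thus $w$ is monotone on the slab $|t|\le1/2$, with equality exactly along the straight lines on which $\lambda$ is constant.

We describe informally how this is used. If $\nu$ is large and $z$ is Gaussian, then $|\lambda|^2\approx2\nu/(1+t^2)$. The line through a typical point therefore nearly determines $|t|$, but it carries no information about the sign of $t$. Each such line joins two separated clumps of Gaussian mass.

A product of $k$ copies gives flats with $2^k$ clumps. A random linear constraint thins these to exponentially many clumps in nearly orthogonal directions. We attach a random vector to each remaining clump. Independent vectors are nearly orthogonal, and the resulting field is monotone. If opposite vectors occur at different clumps, monotonicity fails, but an algorithm can see this only by finding a collision.

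## 6. Summary

We have shown that testing a map of $\mathbb R^n$ for monotonicity or nonexpansiveness has query complexity $2^{\Theta(n)}$ at small inverse-polynomial accuracy, and that sampling Jacobians attains this bound. We have not optimized the constants, or the exponents 17 and 35. Our lower bounds do not reach the much coarser scale $\varepsilon\asymp\sqrt n$, where the query complexity remains open.

## 7. Proofs

The standard tools used below are stated in Appendix A. When two points are under discussion, $\Delta$ denotes the difference between the values of a quantity at those points.

### 7.1. Proof of Theorem 1

**Constants.** Put $\tau=10^{-4}$ and $a=\tau^2/320$, and let $g$ be a standard normal variable. Fix the following in order.

1. $T\ge1$ such that $\mathbb E\min(g^2,T^2)\ge0.9995$ and $\Pr(|g|\ge T)\le a/2$.
2. $h>0$ such that $\mathbb E\log(1+e^{-h\min(g^2,1)})\le a/4$, and then $\alpha\in(0,10^{-3}]$ such that $4h\alpha^2\le a/2$.
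3. $\beta\in(0,1)$ such that $\beta\log(10/\alpha)\le a$.

For a large integer $k$, let $m=\lfloor\beta k\rfloor$ and define $\theta>0$ by $\theta^m=2^{-k}e^{8ak}$. Then $\theta<1$, and $\theta$ has a positive limit as $k\to\infty$. Also $(10/\alpha)^m\le e^{ak}$.

Next fix $\eta\in(0,1)$ so small that, for all large $k$,

$$6T\sqrt\eta\le\min(\alpha,\tau/4),\qquad18T\sqrt{\eta k}+\eta\sqrt m\le2\theta\sqrt m.\tag{7.1}$$

Fix an integer $\nu\ge2/\eta^2$. Given $n$, put $k=\lfloor n/(2\nu+2+5/\tau^2)\rfloor$ and write

$$x=(\xi,z,\zeta,y)\in\mathbb R^k\times(\mathbb C^\nu)^k\times\mathbb R^m\times\mathbb R^d=\mathbb R^n.$$

Then $k=\Theta(n)$ and $d\ge5k/\tau^2$. We abbreviate $\omega=(\xi,z,\zeta)$.

**Labels and fibers.** Let $\bar\xi$ be $\xi$ with each coordinate clipped to $[-T,T]$. For an $m\times k$ matrix $A$, to be chosen below, define

$$t_j=\frac{\bar\xi_j}{2T},\quad\lambda_j=\frac{z_j}{1+\mathrm it_j},\quad u_j=\frac{|\lambda_j|}{\sqrt{2\nu}},\quad b=A\bar\xi+\theta\zeta.$$

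The *label* of $\omega$ is $\ell=(u,b)\in\mathbb R^{k+m}$. It satisfies $|\Delta\ell|^2\le|\Delta\lambda|^2+|\Delta b|^2$.

Let $\omega$ be standard Gaussian and let $J=\{j:|\xi_j|<T\}$. Let $\mathcal H_0$ consist of $(|\xi_j|)_{j\le k}$, $(\xi_j)_{j\notin J}$ and $\lambda$, and put $\mathcal H=(\mathcal H_0,b)$. By rotation invariance, the law of $\lambda$ given $\xi$ depends only on the magnitudes $|\xi_j|$. Hence, given $\mathcal H_0$, the signs of $(\xi_j)_{j\in J}$ are uniform and independent of $\zeta$.

These signs and $\mathcal H$ together determine $\omega$. So the law of $\omega$ given $\mathcal H$ is carried by $2^{|J|}$ points, which we call a *fiber*. The quantities $\lambda$, $b$, $\ell$ and $\xi-\bar\xi$ are constant on each fiber.

For $\sigma\in\{\pm1\}^k$, let $\sigma\bar\xi$ be the coordinatewise product. Call $\omega$ *typical* if the following hold.

- (T1) $0.999k\le|\bar\xi|^2\le1.001k$.
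- (T2) $\sum_j\big(|z_j|/\sqrt{2\nu}-1\big)^2\le\eta^2k$.
- (T3) $|\zeta|\le2\sqrt m$.
- (T4) $|A(\sigma\bar\xi-\bar\xi)|>6\theta\sqrt m$ for every $\sigma$ with $|\sigma\bar\xi-\bar\xi|>\alpha\sqrt k$ and $|\langle\sigma\bar\xi,\bar\xi\rangle|>\tau k/2$.

Call a fiber *spread* if $\Pr\big(|\bar\xi-\bar\xi'|\le4\alpha\sqrt k\mid\mathcal H\big)\le e^{-4ak}$ for each of its points $\omega'$.

**Lemma 3.** *There is a matrix $A$ with $\|A\|\le3$ for which, with probability $1-o(1)$, $\omega$ is typical and its fiber is spread.*

*Proof.* Let $A$ have independent $N(0,1/k)$ entries, independent of $\omega$. Then $\|A\|\le3$ with probability $1-o(1)$ by (A2). It suffices to prove the other assertions under the joint law of $(A,\omega)$, since Markov's inequality then provides a fixed $A$.

The summands in (T2) have mean at most $1/\nu\le\eta^2/2$. By the law of large numbers, with probability $1-o(1)$ we have (T1)–(T3) and

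$$\sum_j\xi_j^4\le4k,\qquad k-|J|\le ak,\qquad\prod_j\big(1+e^{-h\bar\xi_j^2}\big)\le e^{ak/2}.\tag{7.2}$$

Note that (7.2) depends only on $\mathcal H_0$.

Under (7.2), Hoeffding's inequality shows that at most $2^{k+1}e^{-\tau^2k/32}=2^{k+1}e^{-10ak}$ sign vectors satisfy $|\langle\sigma\bar\xi,\bar\xi\rangle|>\tau k/2$. For a fixed vector $v$ with $|v|>\alpha\sqrt k$, the density of $Av$ is at most $(2\pi\alpha^2)^{-m/2}$. By (A1),

$$\Pr\big(|Av|\le6\theta\sqrt m\big)\le(10\theta/\alpha)^m\le2^{-k}e^{9ak}.$$

Thus (T4) fails with probability at most $2e^{-ak}+o(1)$.

Let $f$ be the density of $b$ given $(A,\mathcal H_0)$, and let $v_0$ be the volume of the ball of radius $4\sqrt m$ in $\mathbb R^m$. With probability $1-o(1)$ we have $|A\bar\xi|\le2\sqrt m$ and (T3), so $b$ lies in this ball. The probability that $b$ lies in the ball and $f(b)\le e^{-ak}/v_0$ is at most $e^{-ak}$.

Suppose that $f(b)>e^{-ak}/v_0$ and that (7.2) holds. By Bayes' rule and (A1), each point of the fiber has conditional probability at most

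$$2^{-|J|}(2\pi\theta^2)^{-m/2}v_0e^{ak}\le2^{k-|J|}e^{-8ak}(4\sqrt e)^me^{ak}\le e^{-5ak}.$$

If $|\sigma\bar\xi'-\bar\xi'|\le4\alpha\sqrt k$, then $\sum_{j:\sigma_j=-1}\bar\xi_j^2\le4\alpha^2k$. The number of such $\sigma$ is at most $e^{4h\alpha^2k}\prod_j(1+e^{-h\bar\xi_j^2})\le e^{ak}$. Hence the fiber is spread. ∎

Fix such an $A$. Partition $\mathbb R^{k+m}$ into half-open cubes of side $\eta$, called *cells*. Let $\mathcal G$ be the union of their boundaries, and put

$$\rho=\frac{\eta}{400k},\qquad\chi(\ell)=\min\{1,\operatorname{dist}(\ell,\mathcal G)/\rho\}.$$

Under a uniformly random translation of the grid, a fixed point is within $\rho$ of $\mathcal G$ with probability at most $2\rho(k+m)/\eta\le0.01$. It lies on $\mathcal G$ with probability zero. We may therefore fix a translation for which

$$\Pr(\chi(\ell)=1)\ge0.99,\qquad\Pr(\ell\in\mathcal G)=0.\tag{7.3}$$

**Lemma 4.** *If $\omega$ and $\omega'$ are typical and their labels lie in the same cell, then*

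$$|\bar\xi-\bar\xi'|\le2\alpha\sqrt k\qquad\text{or}\qquad|\langle\bar\xi,\bar\xi'\rangle|\le\tau|\bar\xi|\,|\bar\xi'|.$$

*Proof.* Put $r_j=(1+t_j^2)^{-1/2}$. By (T2), $|u-r|\le\eta\sqrt k$, and likewise for $\omega'$. Since $|u-u'|\le\eta\sqrt k$, we get $|r-r'|\le3\eta\sqrt k$. As $|t_j|,|t_j'|\le1/2$,

$$|r_j-r_j'|\ge\tfrac13|t_j^2-t_j'^2|\ge\tfrac13(|t_j|-|t_j'|)^2.$$

Summing and using the Cauchy–Schwarz inequality gives $\sum_j(|\bar\xi_j|-|\bar\xi_j'|)^2\le36T^2\eta k$. So some $\sigma$ satisfies $|\sigma\bar\xi-\bar\xi'|\le6T\sqrt{\eta k}$. By (T3) and (7.1),

$$|A(\sigma\bar\xi-\bar\xi)|\le18T\sqrt{\eta k}+|\Delta b|+\theta|\Delta\zeta|\le6\theta\sqrt m.$$

By (T4), either $|\sigma\bar\xi-\bar\xi|\le\alpha\sqrt k$ or $|\langle\sigma\bar\xi,\bar\xi\rangle|\le\tau k/2$. Replace $\sigma\bar\xi$ by $\bar\xi'$ and use (7.1) and (T1). ∎

**Centers.** For each cell $Q$, consider the vectors $\bar\xi$ of the typical points with label in $Q$. Choose a maximal subset with pairwise distances greater than $2\alpha\sqrt k$. Call its elements *centers*, and let $c_{Q,1},c_{Q,2},\dots$ be their normalizations to unit length.

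By Lemma 4, $|\langle c_{Q,i},c_{Q,i'}\rangle|\le\tau$ for $i\ne i'$. These unit vectors are at distance at least 1 from each other, so there are at most $3^k$ of them. The centers themselves are at least $\sqrt k$ apart. Every typical $\omega$ therefore has $\bar\xi$ within $2\alpha\sqrt k$ of exactly one center of its cell. Denote the index of that center by $I(\omega)$.

Suppose that $|s|\le1$ and that $p$ indices satisfy $\langle s,c_{Q,i}\rangle\ge0.1$. Taking the squared norm of the sum of these $p$ unit vectors gives $p^2/100\le p+p(p-1)\tau$. Hence

$$\#\{i:\langle s,c_{Q,i}\rangle\ge0.1\}\le101.\tag{7.4}$$

**The fields.** Let $v=(v_i)_{i\le3^k}$ be vectors in $\mathbb R^d$ with $|v_i|\le1$. Call $v$ *incoherent* if $|\langle v_i,v_{i'}\rangle|\le\tau$ for all $i\ne i'$. Let $s$ be the projection of $\bar\xi/\sqrt k$ onto the unit ball, and let $Q$ be the cell of $\ell$. Define

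$$G(\bar\xi,\ell)=0.9\sqrt k\,\chi(\ell)\sum_i\big(\langle s,c_{Q,i}\rangle-0.1\big)_+v_i.$$

Put

$$M=100\sqrt k/\rho=O(k^{3/2}),\qquad K=8M^2,\qquad C_0=32\nu+20,\qquad\kappa_0=\frac1{20C_0}.$$

Let $\mathcal D$ be the closed convex set of all $x$ with $\max_j|\xi_j|\le T$ and $|z|\le2\sqrt{2\nu k}$. On $\mathcal D$, let $\Theta$ be the field with $\xi_j$-component $t_j|\lambda_j|^2/(2T)$, with $z_j$-component $(1-\mathrm it_j)\lambda_j$, and with all other components zero. Define on $\mathcal D$

$$W_0(x)=K\Theta(x)+K\,(A^{\top}b,\,0,\,\theta b,\,0)+(\xi,\,0,\,0,\,k^2y-2kG)+\kappa_0x.$$

Lemma 2 and completion of the square give, for any two points of $\mathcal D$,

$$\begin{aligned}\langle\Delta W_0,\Delta x\rangle={}&K\sum_j(1-t_jt_j')|\Delta\lambda_j|^2+K|\Delta b|^2\\&+|\Delta\xi|^2-|\Delta G|^2+|k\Delta y-\Delta G|^2+\kappa_0|\Delta x|^2.\end{aligned}\tag{7.5}$$

**Lemma 5.** *For every $v$, the field $W_0$ is $L_0$-Lipschitz on $\mathcal D$, where $1\le L_0=O(k^4)$ does not depend on $v$. If $v$ is incoherent, then $W_0$ is $\kappa_0$-strongly monotone on $\mathcal D$.*

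*Proof.* Along a segment in the unit ball, $s\mapsto\sum_i(\langle s,c_{Q,i}\rangle-0.1)_+v_i$ is continuous and piecewise affine. By (7.4), on each piece its linear part is a sum of at most 101 terms $v_ic_{Q,i}^{\top}$. This sum always has norm at most 101. If $v$ is incoherent, the Gram matrices of the relevant $v_i$ and $c_{Q,i}$ both have norm at most $1+100\tau=1.01$, and so does the sum. For fixed $\ell$, the map $G$ is therefore 91-Lipschitz in $\bar\xi$, and 0.91-Lipschitz when $v$ is incoherent.

For fixed $\bar\xi$, the map $G$ is $M$-Lipschitz in $\ell$. Indeed, the factor multiplying $\chi$ has norm at most $100\sqrt k$, which settles the case of two labels in one cell. For labels in different cells, the segment between them meets $\mathcal G$, so $\chi(\ell)+\chi(\ell')\le|\Delta\ell|/\rho$.

On $\mathcal D$, the label is $O(\sqrt k)$-Lipschitz in $x$. The Jacobian of $\Theta$ is block diagonal with norm $O(1+|z|^2)=O(k)$. Since $K=O(k^3)$ and $\|A\|\le3$, the first assertion follows.

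If $v$ is incoherent, then

$$|\Delta G|^2\le\big(0.91|\Delta\xi|+M|\Delta\ell|\big)^2\le|\Delta\xi|^2+6M^2|\Delta\ell|^2.$$

The first line on the right of (7.5) is at least $\frac34K|\Delta\ell|^2=6M^2|\Delta\ell|^2$. This proves the second assertion. ∎

Let $\Pi$ be the nearest-point projection onto $\mathcal D$, and define on $\mathbb R^n$

$$W_v(x)=W_0(\Pi x)+\frac{L_0^2}{\kappa_0}\,(x-\Pi x).$$

Write $p=\Delta(\Pi x)$ and $r=\Delta x-p$. Projection onto a convex set satisfies $\langle p,r\rangle\ge0$. In particular $|p|,|r|\le|\Delta x|$, so $W_v$ is $L$-Lipschitz with $L=L_0+L_0^2/\kappa_0=O(k^8)$. If $v$ is incoherent, then

$$\langle\Delta W_v,\Delta x\rangle\ge\kappa_0|p|^2-L_0|p||r|+\frac{L_0^2}{\kappa_0}|r|^2\ge\frac{\kappa_0}2\big(|p|^2+|r|^2\big)\ge\frac{\kappa_0}4|\Delta x|^2.\tag{7.6}$$

We take $\kappa=\kappa_0/4$.

**The two distributions.** Let $N_0=\lceil e^{2ak}\rceil$.

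- For $W^{\rm yes}=W_v$, the $v_i$ are independent and uniform on $\{\pm d^{-1/2}\}^d$.
- For $W^{\rm no}=W_v$, draw $U_1,\dots,U_{N_0}$ uniformly from the same set. For each $i$, draw $\phi(i)$ uniformly from $\{1,\dots,N_0\}$ and a uniform sign $\epsilon_i$. All draws are independent. Put $v_i=\epsilon_iU_{\phi(i)}$.

*Proof of Theorem 1, part (a).* By Hoeffding's inequality, $v$ fails to be incoherent with probability at most $2\cdot9^ke^{-\tau^2d/2}=o(1)$. Now apply (7.6). ∎

*Proof of Theorem 1, part (b).* Call a fiber *good* if it is spread and $\chi(\ell)=1$ on it. By Lemma 3 and (7.3), $\omega$ is typical and lies in a good fiber with probability at least $0.99-o(1)$.

For such an $\omega$ we have $|s-c_{Q,I(\omega)}|\le2\alpha+0.001\le0.003$. Only the index $I(\omega)$ contributes to $G$, and

$$G=\psi\sqrt k\,v_{I(\omega)}\quad\text{for some }\psi\in[0.8,0.81].$$

Let $\omega,\omega'$ be typical points of one good fiber with $v_{I(\omega)}=-v_{I(\omega')}$. Then $2.56k\le|\Delta G|^2\le4k$. The two indices differ, so Lemma 4 gives $|\Delta\bar\xi|^2\le2.01k$. For any $y\in\mathbb R^d$, put

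$$x=(\omega,y),\qquad x'=\big(\omega',\,y+(G'-G)/k\big).$$

By (T2), $\Pi$ changes only the $\xi$-coordinates of these points. Since $\xi-\bar\xi$ is constant on the fiber, $x-\Pi x=x'-\Pi x'$. Moreover,

$$|\Delta x|^2\le2.01k+32\nu k+16m+4/k\le C_0k.$$

Apply (7.5) to $\Pi x$ and $\Pi x'$. The quantities $\Delta\lambda$, $\Delta b$ and $k\Delta y-\Delta G$ all vanish, so

$$\langle\Delta W_v,\Delta x\rangle\le2.01k-2.56k+0.05k=-k/2.$$

Let $V$ be any monotone map. Then $\langle\Delta(V-W_v),\Delta x\rangle\ge k/2$, so $|W_v-V|\ge\sqrt{k/(16C_0)}$ at $x$ or at $x'$. Let $\mathcal B$ be any Borel set containing all points where this inequality holds, and let $m_{\mathcal B}(\omega)$ be the Gaussian measure of $\{y:(\omega,y)\in\mathcal B\}$. The shift in $y$ has length at most $2/\sqrt k$ and does not depend on $y$. By (A3),

$$m_{\mathcal B}(\omega)+m_{\mathcal B}(\omega')\ge1-k^{-1/2}.\tag{7.7}$$

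On a good fiber put

$$p_i=\Pr(\omega\text{ is typical and }I(\omega)=i\mid\mathcal H),\qquad p_r^{\pm}=\sum_{i:\ \phi(i)=r,\ \epsilon_i=\pm1}p_i.$$

On other fibers set all these numbers to zero. Spreadness gives $p_i\le e^{-4ak}$. For each $r$, average (7.7) over the points counted by $p_r^+$ and those counted by $p_r^-$. Summing over $r$ and integrating over fibers yields

$$\gamma(\mathcal B)\ge(1-k^{-1/2})\,\mathbb E_{\mathcal H}\sum_r\min(p_r^+,p_r^-)\ge\frac{1-k^{-1/2}}2\,\big(0.99-o(1)-Z\big),$$

where $Z=\mathbb E_{\mathcal H}\sum_r|p_r^+-p_r^-|$ does not depend on $V$.

The $p_i$ do not depend on $(\phi,\epsilon)$. Hence $\mathbb E_{\phi,\epsilon}(p_r^+-p_r^-)^2=\sum_ip_i^2/N_0\le e^{-4ak}/N_0$, and

$$\mathbb E_{\phi,\epsilon}Z\le\sqrt{N_0e^{-4ak}}=o(1).$$

So with probability $1-o(1)$ we have $Z\le0.01$, and then $\gamma(\mathcal B)\ge1/3$ for every monotone $V$. ∎

*Proof of Theorem 1, parts (c) and (d).* By (7.4), each $x$ determines at most 101 indices such that $W_v(x)$ is a fixed function of $x$ and the corresponding $v_i$. An algorithm making $q_0$ queries can therefore be simulated by one that reads at most $101q_0$ of the $v_i$.

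Under the second distribution, reveal $\phi(i)$ and $v_i$ when $i$ is first read. Until a value of $\phi$ repeats, each new vector is uniform and independent of the past, as it is under the first distribution. A repeat occurs with probability at most $(101q_0)^2/N_0$, which is $o(1)$ for $q_0\le e^{ak/2}$. This proves (c).

For (d), consider a point $x$ with $\ell\notin\mathcal G$ and $|z|<2\sqrt{2\nu k}$. By (7.3) and (A2), the other points have measure at most $e^{-\nu k}$. In a neighborhood of $x$, only the indices counted in (7.4) at $x$ contribute to $G$. Setting all other $v_i$ to zero therefore leaves $W_v$ unchanged near $x$.

The resulting family is incoherent except with probability at most $101^2(N_0^{-1}+2e^{-\tau^2d/2})=O(e^{-2ak})$. When it is incoherent, (7.6) applies to it. By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ the points where it is not have measure at most $e^{-ak}$. ∎

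### 7.2. Proof of Theorem 2

Let $[\cdot,\cdot]$ be the symmetric bilinear form of $q$. Put $\Gamma x=(x,F(x))$ and $c(x,y)=q(\Gamma x-\Gamma y)$. By (3.1), $q(u,w)$ is concave in $w$. Since $F(y)-F(x)$ is the average of $DF\cdot(y-x)$ along the segment from $x$ to $y$, Jensen's inequality gives

$$c(x,y)\ge-|x-y|^2\int_0^1e\big((1-t)x+ty\big)\,dt.\tag{7.8}$$

To use (7.8) for many pairs at once, we need segments that do not crowd into a small set.

**Lemma 6.** *Let $X,Y\subset\mathbb R^n$ be compact. Suppose that, for some $\kappa'>0$, we have $c(x,x')\ge\kappa'|x-x'|^2$ on $X\times X$ and on $Y\times Y$. Let $\mu_0,\mu_1\le\operatorname{vol}$ be measures of equal mass on $X$ and $Y$, and let $\pi$ be a coupling of them that minimizes $\int c\,d\pi$. Then for $0<t<1$, the image $\mu_t$ of $\pi$ under $(x,y)\mapsto(1-t)x+ty$ satisfies $\mu_t\le2^n\operatorname{vol}$.*

*Proof.* We have $c(x,y)=q(\Gamma x)+q(\Gamma y)-2[\Gamma x,\Gamma y]$. By (A5), every cyclically indexed finite family $(x_i,y_i)$ in the support of $\pi$ satisfies

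$$\sum_i[\Gamma x_i,\ \Gamma y_i-\Gamma y_{i+1}]\ge0.\tag{7.9}$$

Take two points of the support. Put $p=(1-t)x+ty$ and $D=(1-t)|\Delta x|+t|\Delta y|$. By (7.9), $[\Delta\Gamma x,\Delta\Gamma y]\ge0$, and so

$$q\big((1-t)\Delta\Gamma x+t\Delta\Gamma y\big)\ge\kappa'D^2/2.$$

By (3.1), $q(u,w)\le C_q|u|(|u|+|w|)$ for a constant $C_q$. Since $F$ is Lipschitz on bounded sets, the left side is at most a constant times $|\Delta p|\,D$. Hence $x$ and $y$ are Lipschitz functions of $p$ on the compact set $E$ of all such $p$. Extend these functions to Lipschitz maps on $\mathbb R^n$.

Almost every $p\in E$ is a density point of $E$ at which both maps are differentiable. Fix such a $p$. Let $P,Q$ be the derivatives of $x,y$ there, and let $\mathbf P,\mathbf Q$ be those of $\Gamma x,\Gamma y$. For each $u$ we have $\operatorname{dist}(p+su,E)=o(s)$ as $s\downarrow0$. The relations that hold on $E$ therefore pass to the derivatives:

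$$(1-t)P+tQ=I,\qquad q(\mathbf Pu)\ge\kappa'|Pu|^2,\qquad q(\mathbf Qu)\ge\kappa'|Qu|^2.$$

The sum in (7.9) does not change when a fixed vector is subtracted from every $\Gamma x_i$. Passing to the limit in the same way, the form $B(u,v)=[\mathbf Pu,\mathbf Qv]$ satisfies $\sum_iB(u_i,u_i-u_{i+1})\ge0$ on every cycle.

Cycles of length two give $B(u,u)\ge0$. Taking $u_i=u\cos(2\pi i/l)+v\sin(2\pi i/l)$ and letting the length $l$ tend to infinity gives $B(v,u)\ge B(u,v)$. Exchanging $u$ and $v$ shows that $B$ is symmetric.

Extend $q$ and $B$ to Hermitian forms on the complexified spaces. The inequalities above and (3.1) remain valid. Let $(1-t)Pu=\lambda u$ with $u\ne0$ and $\lambda\in\mathbb C\setminus\{0,1\}$. Then $tQu=(1-\lambda)u$.

Put $\mathbf a=(1-t)\mathbf Pu$ and $\mathbf b=t\mathbf Qu$. Then $q(\mathbf a)>0$ and $q(\mathbf b)>0$. The first component of $(1-\lambda)\mathbf a-\lambda\mathbf b$ is zero, so (3.1) gives

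$$|1-\lambda|^2q(\mathbf a)+|\lambda|^2q(\mathbf b)-2t(1-t)B(u,u)\operatorname{Re}\big((1-\lambda)\bar\lambda\big)\le0.$$

It follows that $\operatorname{Re}\lambda>|\lambda|^2$. Hence every eigenvalue $\lambda$ of $(1-t)P$ satisfies $|\lambda|\le1$ and $|1-\lambda|\le1$. Consequently

$$|\det P|\le(1-t)^{-n},\qquad|\det Q|\le t^{-n}.$$

For compact $E'\subseteq E$, (A6) now gives

$$\mu_t(E')\le\mu_0(x(E'))\le\operatorname{vol}(x(E'))\le(1-t)^{-n}\operatorname{vol}(E').$$

In the same way $\mu_t(E')\le t^{-n}\operatorname{vol}(E')$. One of $t$ and $1-t$ is at least $1/2$. ∎

For $\delta'>0$, write $c_{\delta'}(x,y)=c(x,y)+\delta'|x-y|^2$. This is the cost of a form satisfying (3.1), so Lemma 6 applies to it. Call a set *$h$-good* if $c_\delta(x,y)\ge0$ for all of its points $x,y$ with $|x-y|<h$.

**Lemma 7.** *Every compact $h$-good set $S\subseteq B_R$ has a compact $2h$-good subset $S'$ with $\operatorname{vol}(S\setminus S')\le C^n\delta^{-1}\int_{B_R}e$.*

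*Proof.* Take a maximal $h/8$-separated subset of $B_R$. Consider two of its points $o,o'$ with $3h/4\le|o-o'|\le9h/4$. Let $X$ and $Y$ be the intersections of $S$ with the closed balls of radius $h/8$ about $o$ and $o'$. Then $h/2\le|x-y|\le5h/2$ on $X\times Y$.

Consider the measures on $\{(x,y)\in X\times Y:c_\delta(x,y)\le0\}$ whose marginals are both at most $\operatorname{vol}$. By weak compactness, one of them, $\pi_0$, has the largest mass, say $m_0$. Let $\mu_0,\mu_1$ be its marginals. Let $X'$ and $Y'$ be the supports of the residual measures $\operatorname{vol}|_X-\mu_0$ and $\operatorname{vol}|_Y-\mu_1$.

Each of $X\setminus X'$ and $Y\setminus Y'$ has volume at most $m_0$. Also $c_\delta\ge0$ on $X'\times Y'$. Otherwise $c_\delta$ would be negative on a product of two neighborhoods of positive residual measure. Adding to $\pi_0$ a small multiple of the product of the residual measures there would increase its mass.

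To bound $m_0$, put $\delta'=1.01\delta$. Since $S$ is $h$-good, the cost $c_{\delta'}$ satisfies the hypothesis of Lemma 6 with $\kappa'=0.01\delta$. Let $\pi$ be an optimal coupling of $\mu_0,\mu_1$ for this cost. Then

$$\int c_{\delta'}\,d\pi\le\int c_{\delta'}\,d\pi_0\le\frac{\delta h^2m_0}{16}.$$

All segments from $X$ to $Y$ lie in $\Omega_o=\{x\in B_R:|x-o|\le3h\}$. By (7.8) and Lemma 6,

$$\int c_{\delta'}\,d\pi\ge\frac{\delta h^2m_0}4-\frac{25h^2}4\,2^n\int_{\Omega_o}e.$$

Thus $m_0\le34\cdot2^n\delta^{-1}\int_{\Omega_o}e$.

Remove $X\setminus X'$ and $Y\setminus Y'$ from $S$ for every such pair $(o,o')$. Any $x,y\in S$ with $h\le|x-y|<2h$ lie in $X\times Y$ for some pair. So the remaining set is $2h$-good, and so is its closure $S'$.

By comparing volumes, each point lies in at most $49^n$ of the sets $\Omega_o$, and each $o$ has at most $49^n$ partners $o'$. Summing the bounds on $m_0$ proves the lemma. ∎

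*Proof of Theorem 2.* Let $S_0=\{x\in B_R:e(x)\le\delta/2\}$. Then $\operatorname{vol}(B_R\setminus S_0)\le2\delta^{-1}\int_{B_R}e$. We have $e\le\delta$ within distance $h_0=\delta/(2\Lambda)$ of $S_0$, so $S_0$ is $h_0$-good by (7.8). Apply Lemma 7 repeatedly until the scale exceeds $2R$. This takes $O(\log(2+R\Lambda/\delta))$ steps, and the volumes removed add up to the stated bound. ∎

### 7.3. Proof of Theorem 3

*Part (a).* Let $F_\delta(x)=\mathbb EF(x+\delta g)$ with $g\sim\gamma$. This map is smooth and 2-Lipschitz, and $|F_\delta-F|\le2\delta\sqrt n$. It lies in $\mathcal P$ if $F$ does. By (A3), $DF_\delta$ is $(2/\delta)$-Lipschitz. Hence $e=\operatorname{def}(DF_\delta)$ is $(8/\delta)$-Lipschitz, and $e\le3$.

By Gaussian integration by parts, (2.3) is an unbiased estimate of $DF_\delta(x)$. Its mean squared Frobenius error is at most $4\mathbb E|g|^4/N'\le12n^2/N'$. By Chebyshev's inequality, with probability at least $0.95$ all $N$ estimates are within $\delta/20$ of their means. On that event $|\operatorname{def}(\widehat J(x))-e(x)|\le\delta/4$ at all sampled points. In particular, the test accepts each $F\in\mathcal P$ with probability at least $0.95$.

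If $e>\delta$ on at least a $3/N$ fraction of $B_R$, the test rejects with probability at least $0.95-e^{-3}>2/3$. It remains to show that otherwise $\operatorname{dist}(F,\mathcal P)<\varepsilon$.

The form $q(u,w)+\delta|u|^2$ has defect $(e-\delta)_+$, whose integral over $B_R$ is then at most $9\operatorname{vol}(B_R)/N$. Theorem 2, applied to this form and to $F_\delta$, gives a set $S\subseteq B_R$ on which

$$q(\Delta x,\Delta F_\delta)\ge-2\delta|\Delta x|^2.$$

We have $(2\pi)^{-n/2}\operatorname{vol}(B_R)\le e^{R^2/2}$, and $\gamma(B_R^c)\le e^{-R^2/8}$ by (A2). Therefore

$$\gamma(S^c)\le e^{-R^2/8}+\frac{9C^ne^{R^2/2}\log(2+8R/\delta^2)}{\delta N}\le\Big(\frac{\varepsilon\delta}{200R}\Big)^4,$$

provided that first $C_1$ and then $C_2$ are chosen large enough. In particular $S$ is nonempty.

In the monotone case, put $V_0(x)=F_\delta(x)+3\delta x$. This map is 3-Lipschitz, and it is $\delta$-strongly monotone on $S$. By Lemma 1(a), (A4) and Lemma 1(b), its restriction to $S$ extends to a monotone $(18/\delta)$-Lipschitz map $V$.

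In the nonexpansive case, put $V_0=F_\delta(0)+(F_\delta-F_\delta(0))/\sqrt{1+2\delta}$. This map is nonexpansive on $S$, and (A4) extends its restriction to a nonexpansive map $V$.

In both cases $\|F-V_0\|_{L^2(\gamma)}\le5\delta\sqrt n=\varepsilon/2$. The difference $V-V_0$ is $(21/\delta)$-Lipschitz and vanishes on $S$, so it is bounded by $(21/\delta)(|x|+R)\mathbf 1_{S^c}(x)$. By the Cauchy–Schwarz inequality,

$$\|V-V_0\|_{L^2(\gamma)}\le\frac{21}\delta\cdot2R\cdot\gamma(S^c)^{1/4}<\frac\varepsilon2.$$

Hence $\operatorname{dist}(F,\mathcal P)<\varepsilon$.

*Parts (b) and (d).* Let $W$ be either field from Theorem 1. Put $F=W/L$ in the monotone case, and $F(x)=x-(\kappa/L^2)W(x)$ in the nonexpansive case. Then $F$ is 2-Lipschitz, and a query to $F$ is equivalent to a query to $W$. By Theorem 1(a) and Lemma 1(a), $F^{\rm yes}\in\mathcal P$ with probability $1-o(1)$.

For large $n$, both $c\sqrt n/L$ and $c\kappa\sqrt n/L^2$ are at least $n^{-16}$. By Theorem 1(b) and Lemma 1(b), with probability $1-o(1)$,

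$$\gamma\{|F^{\rm no}-V|\ge n^{-16}\}\ge1/3\quad\text{for all }V\in\mathcal P.$$

On this event $\operatorname{dist}(F^{\rm no},\mathcal P)\ge n^{-17}$. The acceptance probabilities of an $\varepsilon$-tester on the two distributions must then differ by at least $1/3-o(1)$, so Theorem 1(c) gives (b).

For (d), take a realization of $W^{\rm no}$ satisfying parts (b) and (d) of Theorem 1. Near each non-exceptional point, $F^{\rm no}$ agrees with a member of $\mathcal P$. It therefore satisfies (1.3) at almost every such point.

*Part (c).* Let $n_1=\lfloor n^{1/35}\rfloor$. Given $F$ on $\mathbb R^{n_1}$, let $\widetilde F$ act as $F$ on each of $n_1^{34}$ disjoint blocks of coordinates of $\mathbb R^n$, and as zero on the remaining coordinates. This operation preserves the 2-Lipschitz property and membership in $\mathcal P$.

If $V\in\mathcal P$ and all coordinates outside one block are fixed, the component of $V$ in that block is a member of $\mathcal P$ in dimension $n_1$. By Fubini's theorem,

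$$\operatorname{dist}(\widetilde F,\mathcal P)^2\ge n_1^{34}\operatorname{dist}(F,\mathcal P)^2.$$

A query to $\widetilde F$ costs $n_1^{34}$ queries to $F$. Hence $n_1^{34}\,Q_{\mathcal P}(n,1)\ge Q_{\mathcal P}(n_1,n_1^{-17})\ge2^{cn_1}$. ∎

### 7.4. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* With $t=\kappa/L^2$,

$$|\Delta x-t\Delta W|^2\le(1-2t\kappa+t^2L^2)|\Delta x|^2\le|\Delta x|^2,$$

which is (a). Part (b) follows from $\langle\Delta x-\Delta\Phi,\Delta x\rangle\ge|\Delta x|^2-|\Delta\Phi||\Delta x|\ge0$ and the triangle inequality. ∎

*Proof of Lemma 2.* Put $p=\lambda-\lambda'$ and $r=\mathrm i(t\lambda-t'\lambda')$. Then $z-z'=p+r$, while the second components of $w$ differ by $p-r$. The inner product in the lemma is therefore

$$(t|\lambda|^2-t'|\lambda'|^2)(t-t')+|\lambda-\lambda'|^2-|t\lambda-t'\lambda'|^2.$$

Expanding shows that the first and last terms sum to $-tt'|\lambda-\lambda'|^2$. ∎

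## Appendix A. Standard tools

**(A1)** The ball of radius $r\sqrt m$ in $\mathbb R^m$ has volume at most $(2\pi er^2)^{m/2}$.

**(A2)** For a standard Gaussian vector $g\in\mathbb R^n$ and $s\ge0$, $\Pr(|g|\ge\sqrt n+s)\le e^{-s^2/2}$. An $m\times k$ matrix with independent standard normal entries has norm at most $\sqrt m+\sqrt k+s$ with probability at least $1-e^{-s^2/2}$. For independent uniform signs, Hoeffding's inequality states that $\Pr(|\sum_j\sigma_ja_j|>s)\le2\exp(-s^2/(2\sum_ja_j^2))$.

**(A3)** The total variation distance between $N(0,I)$ and $N(v,I)$ is at most $|v|/2$.

**(A4)** (Kirszbraun's theorem; see [3].) A nonexpansive map from a subset of $\mathbb R^n$ to $\mathbb R^n$ extends to a nonexpansive map on $\mathbb R^n$.

**(A5)** ([19, Chapters 4 and 5].) For a continuous cost $c$ and two compactly supported measures of equal finite mass, an optimal coupling exists. Its support is $c$-cyclically monotone: $\sum_ic(x_i,y_i)\le\sum_ic(x_i,y_{i+1})$ for every cyclically indexed finite family in it.

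**(A6)** (Rademacher's theorem and the area formula [8].) A Lipschitz map $f:\mathbb R^n\to\mathbb R^n$ is differentiable almost everywhere, and $\operatorname{vol}(f(E))\le\int_E|\det Df|$ for compact $E$.
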